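\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{xcolor, tikz}
\usepackage[hidelinks]{hyperref}

\definecolor{theme}{RGB}{170, 0, 0}
\newcommand{\define}[1]{{\color{theme}\textit{#1}}}
\newcommand{\bigo}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf A Simple Construction of Universal Graphs\\ for Trees and Tree-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaul, Kim, Kim and Wood~[arXiv 2025] proved that some graph with $n$ vertices and at most $\frac{14}{5}n\log_2 n+\bigo(n)$ edges contains all trees on $n$ vertices. We give a self-contained proof, less than a page long, of the stronger bound $\frac52 n\log_2 n+5n$. The graph is built by repeatedly inserting evenly spaced vertices into a list. Smaller leading constants are now known; what is new here is the construction and the simplicity of its analysis.

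The same method gives an $n$-vertex graph with $\bigo(kn\log(n/k+1))$ edges that contains all $n$-vertex graphs of treewidth at most $k$, which recovers the second main result of Kaul et al.
\end{abstract}

\section{Introduction}

Given a family $\mathcal{F}$ of graphs, call a graph \define{$\mathcal{F}$-universal} if each member of $\mathcal{F}$ is isomorphic to one of its subgraphs. Sparse universal graphs are known for many families, including trees \cite{CG78,CG83,CGP}, bounded degree trees \cite{BCLR}, bounded degree graphs \cite{AC} and planar graphs \cite{EJM}.

Write \define{$\mathcal{T}_n$} for the family of trees on $n$ vertices, and \define{$s(n)$} for the least number of edges in a $\mathcal{T}_n$-universal graph with exactly $n$ vertices. Chung and Graham~\cite{CG83} stated the bound $s(n)\leq\frac52 n\log_2 n+\bigo(n)$. Their argument has a gap, found by Frati, Hoffmann and T\'oth~\cite{FHT}, and the repaired argument gives the constant $\frac72$ (see \cite{KKKW}). Extending work of Kim and Kim~\cite{KK}, Kaul, Kim, Kim and Wood~\cite{KKKW} proved that
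\begin{align}\label{eq:KKKW}
s(n)\leq\tfrac{14}{5}n\log_2 n+\bigo(n)\;.
\end{align}

Two later papers improve on \eqref{eq:KKKW}. Becker, Panagiotou and Pasch~\cite{BPP} obtained $\frac{19}{6}n\log_3 n+\bigo(n)$ from a construction based on ternary trees. They also analysed a binary version, which has at most $2n\log_2 n+\bigo(n)$ edges; this is the simplest earlier route to \eqref{eq:KKKW} that we know of. He, Salia and Tompkins~\cite{HST} then combined coloured separators, expanders and the rounding of fractional allocations to match the leading term in the lower bound of Gy\H{o}ri, Li, Salia and Tompkins~\cite{GLST}. Thus
\begin{align}\label{eq:best}
n\ln n-\bigo(n)\leq s(n)\leq n\ln n+\bigo(n\ln\ln n)\;.
\end{align}

Our aim is a much simpler proof of \eqref{eq:KKKW}. Section~\ref{sec:trees} establishes the following.

\begin{theorem}\label{thm:trees}
$s(n)\leq\frac52 n\log_2 n+5n$ for every $n\geq1$.
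\end{theorem}

This leading constant is larger than those in \cite{BPP,HST}. It equals the one originally stated by Chung and Graham, although our graph is different from theirs. The proof consists of one short induction (Lemma~\ref{lem:step}) and an edge count, and it uses no earlier result.

The method extends to graphs of bounded treewidth. For $n>k\geq1$, write \define{$\mathcal{T}_n^k$} for the family of $n$-vertex graphs of treewidth at most $k$, and \define{$s_k^*(n)$} for the least number of edges in a $\mathcal{T}_n^k$-universal graph. In Section~\ref{sec:tw} we reprove the other main theorem of \cite{KKKW}.

\begin{theorem}\label{thm:tw}
For all $n>k\geq1$, we have $s_k^*(n)=\Theta(kn\log(n/k+1))$.
\end{theorem}

Our universal graph has treewidth $\bigo(k\log(n/k+1))$, as in \cite{KKKW}. It has exactly $n$ vertices, as in \cite{BPP}, where sharper constants are obtained.

\section{Preliminaries}

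Let $[n]:=\{1,\dots,n\}$. A graph $G$ has \define{$|G|$} vertices and \define{$e(G)$} edges. We say that $H$ \define{embeds} into $G$, or that $G$ \define{contains} $H$, if $H$ is isomorphic to a subgraph of $G$. For a vertex $v$ of a rooted tree, \define{$D[v]$} consists of $v$ and all its descendants.

An \define{ordered graph} is a graph whose vertices are linearly ordered, from left to right. An \define{interval} is a set of consecutive vertices. Graphs on $[n]$ carry the natural order, and subgraphs inherit their order. So for $X\subseteq V(G)$, an interval of $G-X$ may skip over vertices of $X$.

\begin{definition}\label{def:good}
An ordered graph $G$ is \define{$m$-good} if $G[I]$ is $\mathcal{T}_{|I|}$-universal for every interval $I$ of $G$ with $1\leq|I|<m$.
\end{definition}

This is the interval-universality of \cite{KKKW,KK}, restricted to short intervals. Every ordered graph is $1$-good.

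\section{Universality for Trees}\label{sec:trees}

\subsection{Idea and Outline of the Proof}

We keep the basic move of Chung and Graham~\cite{CG83}: send one vertex of the tree to a vertex $x$ adjacent to everything in use, and embed the remaining pieces side by side. The difficulty is that using $x$ leaves a hole, and some piece may have to be embedded across it.

In \cite{BPP,CG83,KKKW}, the universal graph is built on a rooted tree, and the pieces must be grouped into forests whose sizes suit its subtrees. Kaul et al.\ manage this with feasible and critical collections of components, two specially placed vertices and a long case analysis. Becker et al.\ use a lemma that splits a forest into three parts, and keep track of how much of a partly used subtree remains.

We instead make the hole harmless in advance. Start with a graph that is already $m$-good, and insert new vertices so that they occupy every $m$-th position. The vertex $x$ will be a new vertex. A short piece lying across $x$ then sits on an interval of the old graph, where there is no hole. So we need only ensure that the piece lying across $x$ is short. For this it suffices to cut the tree at a deepest vertex with enough descendants, a standard choice that also underlies the separator lemma of \cite{CG78,CG83}. The pieces are never grouped or balanced.

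\subsection{The Insertion Lemma}

\begin{lemma}\label{lem:step}
Let $G$ be a graph on $[n]$, let $m\geq1$ be an integer, and let $X$ be the set of multiples of $m$ in $[n]$. Suppose that
\begin{enumerate}[label=\textup{\textbf{G\arabic*}}]
\item\label{G1} $G-X$ is $m$-good, and
\item\label{G2} each $x\in X$ is adjacent to every other vertex $y$ with $x-m<y<x+4m$.
\end{enumerate}
Then $G$ is $4m$-good.
\end{lemma}

\begin{proof}
Let $I$ be an interval of $G$ and $T$ a tree with $|T|=|I|<4m$. We embed $T$ into $G[I]$ by induction on $|I|$. If $I$ avoids $X$, then $|I|<m$ and \ref{G1} applies. Otherwise, let $x:=\min(I\cap X)$, and let $b$ be the number of vertices of $I$ to the left of $x$. Then $b<m$, so by \ref{G2}, $x$ is adjacent to every other vertex of $I$.

Root $T$ anywhere. Since $|T|>b$, there is a deepest vertex $v$ with $|D[v]|>b$. Let $T_1,\dots,T_r$ be the subtrees rooted at the children of $v$, and let $T_{r+1}:=T-D[v]$, which is a tree or is empty. By the choice of $v$,
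\begin{align}\label{eq:sizes}
|T_i|\leq b\ \text{ for all }i\in[r]\qquad\text{and}\qquad|T_1|+\dots+|T_r|\geq b\;.
\end{align}
Map $v$ to $x$. Cut $I\setminus\{x\}$, from left to right, into sets $I_1,\dots,I_{r+1}$ with $|I_i|=|T_i|$ (see Figure~\ref{fig}). It suffices to embed each nonempty $T_i$ into $G[I_i]$.

If $I_i$ lies on one side of $x$, then it is an interval of $G$ shorter than $I$, and induction applies. Suppose that $I_i$ has vertices on both sides of $x$. By \eqref{eq:sizes}, the sets $I_1,\dots,I_r$ cover the $b$ vertices of $I$ to the left of $x$, so $i\leq r$ and $|I_i|\leq b<m$. Thus $I_i\cup\{x\}$ consists of at most $m$ consecutive integers, and $x$ is the only multiple of $m$ among them. Hence $I_i$ is an interval of $G-X$, and \ref{G1} applies.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}
\foreach \p in {1,2,3,5,6,7,9,10,11,13} {\fill (\p,0) circle (2pt);}
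\foreach \p in {4,8,12} {\node[fill=theme, inner sep=3pt] at (\p,0) {};}
\foreach \p in {1,...,13} {\node at (\p,0.4) {\scriptsize $\p$};}
\node at (4,0.8) {$x$};
\draw[thick] (0.8,-0.35)--(2.2,-0.35) (2.8,-0.35)--(3.3,-0.35)
  (4.7,-0.35)--(6.2,-0.35) (6.8,-0.35)--(9.2,-0.35) (9.8,-0.35)--(13.2,-0.35);
\draw[thick, dotted] (3.3,-0.35)--(4.7,-0.35);
\node at (1.5,-0.7) {$I_1$};
\node at (5,-0.7) {$I_2$};
\node at (8,-0.7) {$I_3$};
\node at (11.5,-0.7) {$I_4$};
\end{tikzpicture}
\caption{An example with $m=4$ and $b=r=3$. Squares mark $X$. The set $I_2=\{3,5,6\}$ is an interval of $G-X$, and the other three sets are intervals of $G$.}
\label{fig}
\end{figure}

\subsection{Constructing the Graph}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We show by induction on $j\geq0$ that for every $n\geq0$ there is a $4^j$-good graph on $[n]$ with at most $5jn$ edges. For $j=0$, take the edgeless graph. To pass from $j$ to $j+1$, let $m:=4^j$ and let $X$ be the set of multiples of $m$ in $[n]$. Place an $m$-good graph with at most $5jn$ edges on $[n]\setminus X$, respecting the order, and add the edges required by \ref{G2}. This adds at most $5m|X|\leq5n$ edges, and the result is $4^{j+1}$-good by Lemma~\ref{lem:step}.

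Now take $j:=\lfloor\log_4n\rfloor+1$. Since $n<4^j$, the graph is $\mathcal{T}_n$-universal. It has at most $5jn\leq\frac52n\log_2n+5n$ edges.
\end{proof}

\section{Universality for Treewidth-\texorpdfstring{$k$}{k} Graphs}\label{sec:tw}

Recall that a \define{tree-decomposition} of a graph $H$ assigns a \define{bag} $B_t\subseteq V(H)$ to each node $t$ of a tree, so that the ends of each edge of $H$ share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. The \define{treewidth} of $H$ is at most $k$ if this can be done with bags of size at most $k+1$. Throughout this section, $w:=k+1$.

The lower bound is the degree argument of \cite{KKKW}, included for completeness.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tw}]
Let $U$ be $\mathcal{T}_n^k$-universal. If $n<8k$, the copy of $K_{k+1}$ in $U$ already has enough edges. So let $n\geq8k$, and let $d_1\geq d_2\geq\cdots$ be the degrees in $U$. For $1\leq j\leq n/(4k)$, the union of $j$ disjoint copies of $K_{k,\lfloor n/j\rfloor-k}$ has at most $n$ vertices and treewidth at most $k$. It therefore embeds into $U$, which gives $d_{jk}\geq\lfloor n/j\rfloor-k\geq n/(2j)$. Hence
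\[
2e(U)\geq\sum_{j=1}^{\lfloor n/(4k)\rfloor}k\,d_{jk}\geq\frac{kn}{2}\ln\frac{n}{4k}=\Omega(kn\log(n/k+1))\;.\qedhere
\]
\end{proof}

For the upper bound, a bag takes over the role of the vertex $v$. The next lemma is the analogue of \eqref{eq:sizes}.

\begin{lemma}\label{lem:bag}
Let $b\geq0$ be an integer, and let $H$ be a graph of treewidth at most $k$ with $|H|\geq b+w$. Then $V(H)$ can be partitioned into a set $B$ of size $w$ and possibly empty sets $C_1,\dots,C_{r+1}$, with no edge between distinct sets $C_i$, such that $|C_i|\leq b$ for all $i\in[r]$ and $|C_1|+\dots+|C_r|\geq b$.
\end{lemma}

\begin{proof}
Take a tree-decomposition with bags of size at most $w$. We first normalise it in a standard way (compare \cite{Bod}). While some bag of size less than $w$ misses a vertex of an adjacent bag, add that vertex to it. If a bag of size less than $w$ remained at the end, it would equal all adjacent bags, hence all bags, contradicting $|H|\geq w$. So every bag has size $w$. Next, subdivide the edges of the tree, exchanging one vertex at a time, so that $|B_s\setminus B_t|\leq1$ for all adjacent nodes $s,t$.

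Root the tree, and let $V_t:=\bigcup_{s\in D[t]}B_s$. Choose a deepest node $t$ with $|V_t|\geq b+w$, and let $t_1,\dots,t_r$ be its children. Put $B:=B_t$, $C_i:=V_{t_i}\setminus B$ for $i\in[r]$, and $C_{r+1}:=V(H)\setminus V_t$. By the definition of a tree-decomposition, these sets partition $V(H)$ and no edge joins distinct sets $C_i$. Each $V_{t_i}$ has at most $b+w-1$ vertices, at least $w-1$ of which lie in $B$, so $|C_i|\leq b$. Finally, $|C_1|+\dots+|C_r|=|V_t|-w\geq b$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tw}]
For $m\geq w$, call an ordered graph \define{$(k,m)$-good} if every interval $I$ with $|I|\leq m-w$ induces a graph containing all $|I|$-vertex graphs of treewidth at most $k$. Edgeless graphs are $(k,w)$-good.

We now insert new vertices $w$ at a time. Call the sets $\{im-w+1,\dots,im\}$ for $i\geq1$ \define{groups}, and let $X$ consist of the elements of $[n]$ that lie in a group. Each group ends a block of $m$ consecutive integers, so $|X|\leq wn/m$. Form $G$ by placing a $(k,m)$-good graph on $[n]\setminus X$ and adding the edges required by \ref{G2}. This adds at most $5m|X|\leq5wn$ edges.

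We claim that $G$ is $(k,4m)$-good. Let $I$ be an interval, and let $H$ have treewidth at most $k$, with $|H|=|I|\leq4m-w$. We use induction on $|I|$. If $I$ avoids $X$, then $|I|\leq m-w$ and we are done. Otherwise, let $Q$ be the first group that meets $I$, and let $b\leq m-w$ be the number of vertices of $I$ to the left of $Q$. By \ref{G2}, each vertex of $Q\cap I$ is adjacent to every other vertex of $I$. If $Q\not\subseteq I$, then $Q$ contains an end of $I$; map any vertex of $H$ there, and embed the rest by induction.

So assume $Q\subseteq I$, and apply Lemma~\ref{lem:bag}. Map $B$ onto $Q$, and cut $I\setminus Q$ from left to right into sets $I_1,\dots,I_{r+1}$ with $|I_i|=|C_i|$. If $I_i$ lies on one side of $Q$, then $H[C_i]$ embeds into $G[I_i]$ by induction. Otherwise $i\leq r$ as before, so $I_i\cup Q$ consists of at most $b+w\leq m$ consecutive integers, and thus meets $X$ only in $Q$. Then $I_i$ is an interval of $G-X$ with at most $m-w$ vertices, and again $H[C_i]$ embeds into $G[I_i]$. The claim follows.

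After $j$ such steps we have, for every $n$, a $(k,4^jw)$-good graph on $[n]$ with at most $5wjn$ edges. For $j:=\lceil\log_4(n/w+1)\rceil$ we have $n\leq4^jw-w$, so this graph is $\mathcal{T}_n^k$-universal. Therefore
\[
s_k^*(n)\leq5(k+1)n\left\lceil\log_4\left(\tfrac{n}{k+1}+1\right)\right\rceil=\bigo(kn\log(n/k+1))\;.\qedhere
\]
\end{proof}

This graph also has small treewidth. Each vertex lies in $X$ at exactly one step. Assign to it the shortest interval of the final order that contains it and the vertices to which \ref{G2} joins it. Then adjacent vertices have intersecting intervals. If two vertices inserted at the same step have intersecting intervals, then their positions at that step differ by less than $5m$. So the intervals from one step cover each point at most $5w$ times. For each point, form a bag from the vertices whose intervals cover it. This is a tree-decomposition, indexed by a path, with bags of size at most $5wj=\bigo(k\log(n/k+1))$.

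\section{Interval-Universality}

Following \cite{KKKW,KK}, let \define{$s^{\rm int}(n)$} be the least number of edges in an ordered graph on $n$ vertices in which every nonempty interval $I$ induces a $\mathcal{T}_{|I|}$-universal graph. In those papers this property is a by-product of the embedding lemma, whereas here it is the whole induction hypothesis. Our proof of Theorem~\ref{thm:trees} and the lower bound from \cite{KKKW} give
\[
(1-o(1))\,n\log_2n\leq s^{\rm int}(n)\leq\tfrac52n\log_2n+5n\;.
\]
In particular, no construction with this property can attain the leading term $n\ln n$ in \eqref{eq:best}. Replacing $4$ by an integer $q\geq2$ in Lemma~\ref{lem:step} gives the leading constant $(q+1)/\log_2q$, which is smallest at $q=4$. So a positive answer to the following question would need a further idea.

\begin{problem}
Is $s^{\rm int}(n)=(1+o(1))\,n\log_2n$?
\end{problem}

\end{document}
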